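\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\Hs}{{\rm H}^1}
\newcommand{\Hp}{{\rm H}^1_{per}}
\newcommand{\Hm}{{\rm H}^{-1}_{per}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title[A short construction of the quantum Maxwellian]{A short construction of the\\ quantum Maxwellian in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'ehats and Pinaud proved that, on the one-dimensional torus, the quantum free energy has exactly one minimizer among the density operators with a prescribed positive local density of class $\Hs$, and that this minimizer is the Gibbs operator of a chemical potential of class ${\rm H}^{-1}$. We give a short proof of this theorem. The potential is found by minimizing a dual functional on a Hilbert space, and the rest follows from one inequality, the Gibbs variational principle with a remainder. No operator is differentiated, and no limit of density operators is taken.
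\end{abstract}

\maketitle

\section{Introduction}

We consider the following question. Given a density of particles $n(x)>0$, is there a potential $A(x)$ such that the Gibbs operator
\begin{equation}\label{ce}
\varrho=\exp\left(-(-\Delta+A)\right)
\end{equation}
has local density $n$, and is this operator the only minimizer of the free energy at that density? Such operators are called quantum Maxwellians. They are the local equilibria of the quantum fluid models of Degond and Ringhofer \cite{DR} and of Degond, M\'ehats and Ringhofer \cite{QET}, where \eqref{ce} is derived formally.

On the one-dimensional torus, a positive answer was given by M\'ehats and Pinaud \cite{MP}. They obtain the minimizer by compactness in the trace class. To identify it, they penalize the constraint, regularize the entropy, write an Euler--Lagrange equation, and remove the two approximations. Duboscq and Pinaud \cite{DP} later characterized the minimizer on $\RR^d$, using perturbations that preserve the constraint and again a regularized entropy.

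The same question is known in density functional theory as $v$-representability. The simplest earlier proof that we know comes from this side. It is due to Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz \cite{S2}, who extend their work \cite{S1} to positive temperature and treat, more generally, $N$ interacting fermions. They use the concavity of the entropy to see that the constrained infimum is a convex function of the density, and take for $-A$ a subgradient of this function. To show that the Gibbs state has the right density, they extract a weak-$*$ limit from a minimizing sequence of density operators, apply a lower semicontinuity theorem for the relative entropy, and rule out a loss of trace.

The aim of this paper is to prove the theorem of \cite{MP} without compactness of density operators and without any convexity, semicontinuity or differentiability theorem for the entropy. We minimize
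$$J(A)=\Tr e^{-(-\Delta+A)}+\langle A,n\rangle$$
over the potentials. If $n_A$ denotes the density of \eqref{ce}, the main point is the inequality
\begin{equation}\label{descent}
J\Big(A+\sqrt{n_A/n}-1\Big)\leq J(A)-\big\|\sqrt{n_A}-\sqrt n\big\|_{L^2}^2,
\end{equation}
which forces $n_A=n$ at a minimum. Once the operator \eqref{ce} is defined, the only tools are the inequality $\log t\leq t-1$, Parseval's identity, and the weak compactness of balls in a Hilbert space.

Several ingredients are borrowed. Looking for the potential as the optimizer of a dual functional goes back to Chayes, Chayes and Lieb \cite{CCL} for classical systems; see \cite{CCR} for quantum lattice systems and \cite{GM} for the use of $J$ in discretized quantum drift-diffusion. The coercivity of $J$ is the dual form of an observation of \cite{S1,S2}: the constrained infimum is bounded above on an $\Hs$ neighbourhood of a positive density. The form bound of Lemma \ref{gibbs} and the rank-one trial operators already appear in \cite{MP}. The first inequality of Lemma \ref{key} is a known lower bound on the relative entropy, see Carlen and Lieb \cite{CL}, and we prove it by the usual argument for Klein's inequality. Bounds of this type were used in \cite{MP2} to study the continuity of the minimizer, once it was known to have the form \eqref{ce}. Our contribution is to use the remainder, through \eqref{descent}, to establish that form.

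Section \ref{sect2} fixes the notations and states the theorem. Section \ref{sect3} contains two lemmas on Gibbs operators. The chemical potential is constructed in Section \ref{sect4}, and the minimizer is identified in Section \ref{sect5}.

\section{Notations and main result}\label{sect2}

Let $H=-d^2/dx^2$ act on the complex space $L^2=L^2(0,1)$ with periodic boundary conditions. Its form domain is $\Hp=\{u\in \Hs(0,1):u(0)=u(1)\}$. We write $(\cdot,\cdot)$ for the scalar product of $L^2$, linear in the second variable, and $\calJ_2$ for the Hilbert--Schmidt class. Let $V$ be the real Hilbert space of real-valued functions in $\Hp$. Its dual $V'$ is the space of real elements of $\Hm$, and the pairing is denoted by $\langle\cdot,\cdot\rangle$. A bounded real function $B$ is identified with the element $\psi\mapsto\int_0^1B\psi\,dx$ of $V'$.

For $u\in\Hp$, the Sobolev inequality $\|u\|_{L^\infty}^2\leq C\|u\|_{L^2}\|u\|_{\Hs}$ and the product rule give
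\begin{equation}\label{sob}
\big\||u|^2\big\|_{\Hs}\leq 2\|u\|_{L^\infty}\|u\|_{\Hs}\leq C\|u\|_{L^2}^{1/2}\|u\|_{\Hs}^{3/2}.
\end{equation}

The energy space $\calE_+$ consists of the nonnegative trace class operators $\varrho$ on $L^2$ such that $\sqrt H\varrho\sqrt H$ is trace class. In terms of an orthonormal basis $(\phi_i)_{i\geq1}$ of eigenfunctions of $\varrho$, with eigenvalues $\lambda_i\geq0$, this condition means that $\phi_i\in\Hp$ whenever $\lambda_i>0$, and that
$$\Tr(\sqrt H\varrho\sqrt H)=\sum_{\lambda_i>0}\lambda_i\|\phi_i'\|_{L^2}^2<\infty.$$
The local density of $\varrho\in\calE_+$ is
\begin{equation}\label{dens}
n[\varrho]=\sum_{\lambda_i>0}\lambda_i|\phi_i|^2.
\end{equation}
By \eqref{sob}, this series converges absolutely in $V$. With $\beta(\lambda)=\lambda\log\lambda-\lambda$ and $\beta(0)=0$, the free energy is
$$F(\varrho)=\sum_i\beta(\lambda_i)+\Tr(\sqrt H\varrho\sqrt H).$$
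Only finitely many $\beta(\lambda_i)$ are positive, so $F(\varrho)$ is well defined in $[-\infty,+\infty)$. Lemma \ref{key} will show that it is finite. Finally, for $A\in V'$, the operator $H+A$ is the one associated with the quadratic form
$$Q_A(u)=\|u'\|_{L^2}^2+\langle A,|u|^2\rangle,\qquad u\in\Hp.$$

The following statement is Theorem 2.1 of \cite{MP}, to which we add the uniqueness of $A$ and the estimate \eqref{stab}.

\begin{theorem}\label{theo}
Let $n\in\Hp$ satisfy $n>0$ on $[0,1]$. Then $F$ has a unique minimizer $\varrho[n]$ on the set $\{\varrho\in\calE_+:n[\varrho]=n\}$, and
$$\varrho[n]=\exp\left(-(H+A)\right)$$
for a unique real $A\in\Hm$. Moreover, every $\varrho$ in this set satisfies
\begin{equation}\label{stab}
F(\varrho)-F(\varrho[n])\geq\big\|\sqrt\varrho-\sqrt{\varrho[n]}\big\|_{\calJ_2}^2.
\end{equation}
\end{theorem}

\noindent{\em Outline of the proof.} Lemma \ref{key} writes $J$ as a maximum of affine functions, indexed by $\calE_+$. Rank-one operators then show that $J$ is coercive, so it has a minimizer $A$. The remainder in the same lemma gives \eqref{descent}, so the Gibbs operator of $A$ has density $n$. A last application of the lemma gives \eqref{stab}.

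\section{Basic properties of the Gibbs operators}\label{sect3}

We use the following textbook facts; see \cite[Theorem VIII.15]{RS1} and \cite[Theorems XIII.2 and XIII.64]{RS4}. Let $Q$ be a real-valued quadratic form on $\Hp$ such that, for some constant $c$, the form $Q+c\|\cdot\|_{L^2}^2$ is equivalent to $\|\cdot\|_{\Hs}^2$. Then $Q$ is the form of a unique self-adjoint operator. As $\Hp$ embeds compactly in $L^2$, this operator has an orthonormal basis of eigenfunctions $e_j\in\Hp$, with eigenvalues $\mu_1\leq\mu_2\leq\cdots$, and
\begin{equation}\label{spec}
Q(u)=\sum_j\mu_j|(u,e_j)|^2,\qquad u\in\Hp.
\end{equation}
By the min-max principle, each $\mu_j$ is a nondecreasing function of $Q$.

\begin{lemma}\label{gibbs}
For every $A\in V'$, these facts apply to $Q_A$, and the operator $\varrho_A=\exp(-(H+A))$ belongs to $\calE_+$.
\end{lemma}

\begin{proof}
By \eqref{sob} and Young's inequality, there is a constant $C_A$ such that
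$$|\langle A,|u|^2\rangle|\leq\tfrac12\|u'\|_{L^2}^2+C_A\|u\|_{L^2}^2,\qquad u\in\Hp.$$
Hence $Q_A+(C_A+1)\|\cdot\|_{L^2}^2$ is equivalent to $\|\cdot\|_{\Hs}^2$, and $Q_A(u)\geq\frac12\|u'\|_{L^2}^2-C_A\|u\|_{L^2}^2$. Since the $j$-th eigenvalue of $H$ is $4\pi^2\lfloor j/2\rfloor^2$, this lower bound gives
$$\mu_j\geq2\pi^2\lfloor j/2\rfloor^2-C_A\qquad\mbox{and}\qquad\|e_j'\|_{L^2}^2\leq2(\mu_j+C_A).$$
Therefore $\sum_je^{-\mu_j}(1+\|e_j'\|_{L^2}^2)<\infty$.
\end{proof}

We set $n_A=n[\varrho_A]$. The next lemma is the Gibbs variational principle with a remainder.

\begin{lemma}\label{key}
For all $A\in V'$ and $\varrho\in\calE_+$,
\begin{equation}\label{gap}
F(\varrho)+\langle A,n[\varrho]\rangle+\Tr\varrho_A\;\geq\;\big\|\sqrt\varrho-\sqrt{\varrho_A}\big\|_{\calJ_2}^2\;\geq\;\big\|\sqrt{n[\varrho]}-\sqrt{n_A}\big\|_{L^2}^2.
\end{equation}
The left-hand side vanishes for $\varrho=\varrho_A$.
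\end{lemma}

\begin{proof}
Let $(\lambda_i,\phi_i)$ and $(\mu_j,e_j)$ be the eigenvalues and eigenbases of $\varrho$ and $H+A$. The numbers $w_{ij}=|(\phi_i,e_j)|^2$ satisfy $\sum_iw_{ij}=\sum_jw_{ij}=1$. By \eqref{dens} and \eqref{spec},
$$\Tr(\sqrt H\varrho\sqrt H)+\langle A,n[\varrho]\rangle=\sum_{\lambda_i>0}\lambda_iQ_A(\phi_i)=\sum_{i,j}w_{ij}\lambda_i\mu_j,$$
and the double series converges absolutely because $(\mu_j)$ is bounded below. The left-hand side of \eqref{gap} is thus equal to
\begin{equation}\label{double}
\sum_{i,j}w_{ij}\left(\beta(\lambda_i)+\lambda_i\mu_j+e^{-\mu_j}\right).
\end{equation}
If $\varrho=\varrho_A$, we may take $\phi_i=e_i$ and $\lambda_i=e^{-\mu_i}$, and every term vanishes.

For $\lambda\geq0$ and $\mu\in\RR$, one has
$$\beta(\lambda)+\lambda\mu+e^{-\mu}\geq\big(\sqrt\lambda-e^{-\mu/2}\big)^2.$$
Indeed, the two sides agree if $\lambda=0$, and otherwise their difference is $2\lambda(t-1-\log t)$ with $t=e^{-\mu/2}/\sqrt\lambda$. So \eqref{double} is at least
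$$\sum_{i,j}w_{ij}\big(\sqrt{\lambda_i}-e^{-\mu_j/2}\big)^2=\sum_{i,j}\big|\big(\phi_i,(\sqrt\varrho-\sqrt{\varrho_A})e_j\big)\big|^2=\big\|\sqrt\varrho-\sqrt{\varrho_A}\big\|_{\calJ_2}^2.$$
This proves the first inequality, and in particular that $F(\varrho)>-\infty$.

The integral kernel $k(x,y)=\sum_i\sqrt{\lambda_i}\,\phi_i(x)\overline{\phi_i(y)}$ of $\sqrt\varrho$ satisfies $\|k(x,\cdot)\|_{L^2}=\sqrt{n[\varrho](x)}$ for almost every $x$, and likewise for the kernel $k_A$ of $\sqrt{\varrho_A}$. By the triangle inequality,
$$\big|\sqrt{n[\varrho](x)}-\sqrt{n_A(x)}\big|\leq\|k(x,\cdot)-k_A(x,\cdot)\|_{L^2}.$$
Squaring and integrating in $x$ gives the second inequality.
\end{proof}

\section{Existence of the chemical potential}\label{sect4}

\begin{proposition}\label{prop}
Let $n\in\Hp$ satisfy $n>0$ on $[0,1]$. Then there exists $A\in V'$ such that $n_A=n$.
\end{proposition}

\begin{proof}
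For $A\in V'$, let $J(A)=\Tr\varrho_A+\langle A,n\rangle$. Lemma \ref{key} says that, for all $\varrho\in\calE_+$,
\begin{equation}\label{dual}
J(A)\geq\langle A,n-n[\varrho]\rangle-F(\varrho)+\big\|\sqrt{n[\varrho]}-\sqrt{n_A}\big\|_{L^2}^2,
\end{equation}
with equality when $\varrho=\varrho_A$, in which case the last term is zero.

\step{Step 1: $J$ attains its minimum.} By \eqref{dual}, $J$ is the maximum over $\varrho\in\calE_+$ of the continuous affine functions $A\mapsto\langle A,n-n[\varrho]\rangle-F(\varrho)$. It is therefore weakly lower semicontinuous on $V'$.

Since $n$ is continuous, $m=\min n$ is positive. Choose $r>0$ such that $\|h\|_{L^\infty}\leq m/2$ for all $h\in V$ with $\|h\|_{\Hs}\leq r$. For such an $h$, the function $u=\sqrt{n-h}$ lies in $V$. The rank-one operator $\nu=(u,\cdot)u$ then belongs to $\calE_+$, has density $n-h$, and satisfies
$$F(\nu)=\beta\left(\int_0^1(n-h)\,dx\right)+\int_0^1\frac{|n'-h'|^2}{4(n-h)}\,dx\leq M,$$
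where $M$ does not depend on $h$, because $n-h\geq m/2$ and $\|h\|_{\Hs}\leq r$. Taking $\varrho=\nu$ in \eqref{dual} gives $J(A)\geq\langle A,h\rangle-M$, and the supremum over $h$ yields
$$J(A)\geq r\|A\|_{V'}-M.$$
A minimizing sequence for $J$ is thus bounded in the Hilbert space $V'$, and any of its weak limit points is a minimizer.

\step{Step 2: a minimizer satisfies $n_A=n$.} It suffices to prove \eqref{descent} for every $A\in V'$. Set
$$a=\sqrt{n_A},\qquad b=\sqrt n,\qquad B=\frac ab-1,\qquad s=\sqrt{n_{A+B}}.$$
The function $B$ is bounded, so $A+B\in V'$ and $s$ is well defined. We use \eqref{dual} twice with the same operator $\varrho=\varrho_{A+B}$: at $A+B$, where it is an equality, and at $A$. Subtracting, we obtain
$$J(A+B)-J(A)\leq\int_0^1\Big(B\,(b^2-s^2)-(s-a)^2\Big)dx.$$
Expanding the squares shows that
$$\Big(\frac ab-1\Big)(b^2-s^2)-(s-a)^2=-(a-b)^2-\frac ab\,(s-b)^2\leq-(a-b)^2.$$
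Hence $J(A+B)\leq J(A)-\|a-b\|_{L^2}^2$, which is \eqref{descent}. If $A$ minimizes $J$, it follows that $a=b$.
\end{proof}

\begin{remark}
The inequality \eqref{descent} also gives an algorithm. For any $A_0\in V'$, the sequence $A_{k+1}=A_k+\sqrt{n_{A_k}/n}-1$ satisfies
$$\sum_{k\geq0}\big\|\sqrt{n_{A_k}}-\sqrt n\big\|_{L^2}^2\leq J(A_0)-\min J,$$
so $n_{A_k}\to n$ in $L^1$. This is a variant of the classical Sinkhorn scaling, in which one would add $\log(n_{A_k}/n)$; see \cite{FGP} for a noncommutative Sinkhorn algorithm in finite dimension.
\end{remark}

\section{Existence, uniqueness and characterization of the minimizer}\label{sect5}

\begin{proof}[Proof of Theorem \ref{theo}]
Let $A$ be given by Proposition \ref{prop}. Then $\varrho_A\in\calE_+$ has density $n$, and Lemma \ref{key} gives $F(\varrho_A)=-\langle A,n\rangle-\Tr\varrho_A$. For any $\varrho\in\calE_+$ with $n[\varrho]=n$, the first inequality in \eqref{gap} therefore reads
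$$F(\varrho)-F(\varrho_A)\geq\big\|\sqrt\varrho-\sqrt{\varrho_A}\big\|_{\calJ_2}^2.$$
So $\varrho_A=\exp(-(H+A))$ is a minimizer, it is the only one, and \eqref{stab} holds.

Finally, $\varrho_A$ determines the operator $H+A=-\log\varrho_A$, hence the form $Q_A$. It then determines $A$, since $4\langle A,\psi\rangle=Q_A(1+\psi)-Q_A(1-\psi)$ for all $\psi\in V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL}
{\sc E.~A. Carlen and E.~H. Lieb}, {\em Remainder terms for some quantum entropy inequalities}, J. Math. Phys., 55 (2014), 042201; arXiv:1402.3840.

\bibitem{CCL}
{\sc J.~T. Chayes, L.~Chayes, and E.~H. Lieb}, {\em The inverse problem in classical statistical mechanics}, Comm. Math. Phys., 93 (1984), pp.~57--121.

\bibitem{CCR}
{\sc J.~T. Chayes, L.~Chayes, and M.~B. Ruskai}, {\em Density functional approach to quantum lattice systems}, J. Stat. Phys., 38 (1985), pp.~497--518.

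\bibitem{QET}
{\sc P.~Degond, F.~M\'ehats, and C.~Ringhofer}, {\em Quantum energy-transport and drift-diffusion models}, J. Stat. Phys., 118 (2005), pp.~625--667.

\bibitem{DR}
{\sc P.~Degond and C.~Ringhofer}, {\em Quantum moment hydrodynamics and the entropy principle}, J. Stat. Phys., 112 (2003), pp.~587--628.

\bibitem{DP}
{\sc R.~Duboscq and O.~Pinaud}, {\em A constrained optimization problem in quantum statistical physics}, arXiv:1904.00600 (2019).

\bibitem{FGP}
{\sc D.~Feliciangeli, A.~Gerolin, and L.~Portinale}, {\em A non-commutative entropic optimal transport approach to quantum composite systems at positive temperature}, arXiv:2106.11217 (2021).

\bibitem{GM}
{\sc S.~Gallego and F.~M\'ehats}, {\em Entropic discretization of a quantum drift-diffusion model}, SIAM J. Numer. Anal., 43 (2005), pp.~1828--1849.

\bibitem{MP}
{\sc F.~M\'ehats and O.~Pinaud}, {\em An inverse problem in quantum statistical physics}, J. Stat. Phys., 140 (2010), pp.~565--602; arXiv:1002.1453.

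\bibitem{MP2}
{\sc F.~M\'ehats and O.~Pinaud}, {\em The quantum Liouville-BGK equation and the moment problem}, arXiv:1512.01504 (2015).

\bibitem{RS1}
{\sc M.~Reed and B.~Simon}, {\em Methods of modern mathematical physics. I. Functional analysis}, Academic Press, New York, second~ed., 1980.

\bibitem{RS4}
{\sc M.~Reed and B.~Simon}, {\em Methods of modern mathematical physics. IV. Analysis of operators}, Academic Press, New York, 1978.

\bibitem{S1}
{\sc S.~M. Sutter, M.~Penz, M.~Ruggenthaler, R.~van Leeuwen, and K.~J.~H. Giesbertz}, {\em Solution of the $v$-representability problem on a one-dimensional torus}, J. Phys. A: Math. Theor., 57 (2024), 475202; arXiv:2312.07225.

\bibitem{S2}
{\sc S.~M. Sutter, M.~Penz, M.~Ruggenthaler, R.~van Leeuwen, and K.~J.~H. Giesbertz}, {\em $v$-representability on a one-dimensional torus at elevated temperatures}, arXiv:2508.07784 (2025).

\end{thebibliography}

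\end{document}
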